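\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\Rx}{\mathrm{Rx}}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\DoF}{\mathrm{DoF}}
\newcommand{\LDoF}{\mathrm{LDoF}}

\begin{document}
\title{MISO Broadcast Channel with Hybrid CSIT:\\ Beyond Linear Schemes and Three Users}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the $k$-user MISO broadcast channel in which $p$ receivers supply instantaneous channel state information to the transmitter (CSIT), $q$ supply delayed CSIT, and the rest supply none. Lashgari, Tandon and Avestimehr found the three-user degrees-of-freedom (DoF) region under a restriction to linear schemes. We remove this restriction. We prove an outer bound for every $k$ and for arbitrary codes that implies their $k$-user linear bound and is in general strictly tighter. The bound is the exact DoF region when $q\le1$, when $p=0$, and when $p,q\le2$. These cases include all three-user configurations and all four-user configurations except $PDDD$; the case $PPDD$ requires four new schemes. The bound also determines the sum-DoF of every configuration up to a factor that tends to one as $p+q$ grows. Finally, we show that linear schemes cannot always attain it: they fail whenever $q\ge2$ and $p$ is large.
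\end{abstract}

\section{Introduction}

The value of a multi-antenna transmitter depends on how quickly it learns its channels. With instantaneous CSIT, $k$ receivers obtain $k$ degrees of freedom in total. With delayed CSIT they obtain $k/H_k$, where $H_k=1+\frac12+\dots+\frac1k$ \cite{MAT}. In the \emph{hybrid} model each receiver has its own type of CSIT: instantaneous ($P$), delayed ($D$), or none ($N$). The two-user case is settled \cite{MJS,TJSP,DJ}. For three users, the sum-DoF of $PPD$ was known to lie in $[\frac94,\frac73]$ and that of $PDD$ in $[\frac95,\frac{17}9]$ \cite{MV,ATS}; see also the outer bounds in \cite{RHC}.

The closest work to ours is by Lashgari, Tandon and Avestimehr \cite{LTA}. Restricting the transmitter to linear schemes, they determined the three-user region, gave a $k$-user outer bound, and found the sum-DoF when one receiver supplies delayed CSIT. They left open the extension to non-linear codes and the improvement of the $k$-user bounds. We know of no later solution to either problem.

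Our first result is an outer bound for arbitrary codes, with one inequality for each ordering of the $P$ and $D$ receivers. Its proof rests on an entropy comparison within a single time slot. This is a one-slot form of the aligned image sets bound of Davoodi and Jafar \cite{DJ}, which was previously applied to hybrid CSIT in \cite{RHC} and to wiretap channels with delayed CSIT in \cite{LA}. From it we derive an entropy version of the rank ratio inequality of \cite{LTA}, and we apply this version along an ordering in which the two types of receivers may alternate freely.

We then show that the bound is attained in a range of configurations. In particular, the three-user regions of \cite{LTA} are the true DoF regions. We also obtain the region of $PPDD$. Three of the four schemes it requires deliberately give a $P$ receiver symbols meant for the other one.

These results suggest that linear schemes attain the bound in every configuration. Our last result disproves this. When many receivers supply instantaneous CSIT, a linear scheme cannot align their signals as tightly as the bound requires at two delayed receivers, both separately and jointly.

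{\bf Notation.} Logarithms are natural. Calligraphic letters denote sets of receivers, and a superscript $n$ collects time slots $1,\dots,n$. We abbreviate sets such as $\{a,b\}$ to $ab$.

\section{System Model}

A transmitter with $m\ge k$ antennas serves $\Rx_1,\dots,\Rx_k$, and $\Rx_j$ observes
\[
\mathbf y_j(t)=\mathbf g_j(t)\mathbf x(t)+\mathbf z_j(t).
\]
The noises are independent $\mathcal{CN}(0,1)$ variables. The entries of the row vectors $\mathbf g_j(t)$ are i.i.d. over antennas, receivers and time. They have a finite second moment and a density bounded by $f_{\max}$, as in Rayleigh fading. Every receiver knows the collection $\cG^n$ of all channel vectors.

The receivers are partitioned into sets $\cP,\cD,\cN$, with $p=|\cP|$ and $q=|\cD|$. The input $\mathbf x(t)$ is a function of the independent uniform messages $\mathbf w_1,\dots,\mathbf w_k$, the channels of $\cP$ up to time $t$, and the channels of $\cD$ up to time $t-1$. Its average power is at most $P_0$. The region $\DoF_{\rm region}$ is the closure of the set of limits of $(R_1,\dots,R_k)/\log P_0$ over achievable rates as $P_0\to\infty$. The largest coordinate sum in this region is $\DoF_{\rm sum}$.

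In a \emph{linear scheme} \cite{LTA}, $\Rx_j$ has $m_j$ information symbols, and $\mathbf x(t)$ is the vector of all symbols multiplied by a matrix $V(t)$ that depends only on the CSIT. Let $W_j$ be the space of linear forms in the symbols of $\Rx_j$. Ignoring noise, $\Rx_j$ receives the form $y_j(t)=\mathbf g_j(t)V(t)$, and it \emph{knows} every form in the span of $y_j(1),\dots,y_j(n)$. We require that almost surely it knows all of $W_j$, which is the rank condition of \cite{LTA}. The closure of the resulting tuples $(m_j/n)_j$ is $\LDoF_{\rm region}$.

We have $\LDoF_{\rm region}\subseteq\DoF_{\rm region}$. Indeed, normalize each $V(t)$, code across blocks with Gaussian inputs, and treat interference as noise. Given the channels, the mutual information per block is nonnegative and grows like $m_j\log P_0$, so Fatou's lemma applies.

\section{$k$-User MISO BC with Hybrid CSIT}

For an ordering $\pi$ of $\cP\cup\cD$, let $a_l$ be the number of delayed receivers among $\pi(1),\dots,\pi(l)$, and define
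\begin{equation}\label{weights}
\omega_1=1,\qquad \omega_{l+1}=\frac{a_l}{a_l+1}\,\omega_l .
\end{equation}
Let $\cO$ be the set of nonnegative tuples such that
\begin{equation}\label{outer}
\sum_{l=1}^{p+q}\omega_l\,d_{\pi(l)}+\sum_{j\in\cN}d_j\le1\qquad\text{for every }\pi .
\end{equation}

\begin{theorem}\label{main}
For every hybrid CSIT configuration, $\DoF_{\rm region}\subseteq\cO$. If $q\le1$, or $p=0$, or $\max(p,q)\le2$, then for any number of receivers in $\cN$,
\[
\LDoF_{\rm region}=\DoF_{\rm region}=\cO .
\]
\end{theorem}

\begin{remark}
The equality covers every configuration with $k\le4$ except $PDDD$. The sum-DoF is $\frac94$ for $PPD$, $\frac95$ for $PDD$, and $\frac{22}9$ for $PPDD$. It is $p+2^{-p}$ whenever $q=1$.
\end{remark}

\begin{remark}
The inequalities (\ref{outer}) imply the three families in \cite[Theorem 2]{LTA}. If $\pi(1)\in\cD$, then $\omega_l\ge2^{1-l}$, which gives the first. Placing $\cD$ first and averaging over the orderings of $\cP$ gives each receiver in $\cP$ the weight $\frac1p\big(1-(\frac q{q+1})^p\big)\ge\frac1{p+q}$, which gives the second. The third follows from $\omega_1=1$. For $PPDD$, the tuple $(\frac23,\frac23,\frac49,\frac49)$ satisfies the bound of \cite{LTA} but violates (\ref{outer}).
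\end{remark}

The theorem also gives the first-order behavior of the sum-DoF in all configurations. It shows that the gains of the two types of CSIT do not add in large networks. The proof is in Appendix~\ref{appasym}.

\begin{proposition}\label{asym}
As $p+q\to\infty$, uniformly over all configurations,
\[
\DoF_{\rm sum}=(1+o(1))\max\{p,\;q/H_q\},
\]
where $q/H_q$ is read as $0$ if $q=0$.
\end{proposition}

\subsection{Proof of Converse}

We use three lemmas, all proved in Appendix~\ref{appent}. The first says that, within one slot, knowing a channel gives almost no advantage in entropy.

\begin{lemma}[Single-Slot Comparison]\label{slot}
Let $\mathbf g_0$ and $\mathbf g$ each have the law of a channel vector. Suppose that $\mathbf g_0$ is a function of $\mathbf u$, that $\mathbf g$ is independent of $(\mathbf x,\mathbf u)$, and that the noises $\mathbf z_0,\mathbf z$ are independent of $(\mathbf x,\mathbf u,\mathbf g)$. For $0<\epsilon\le1$,
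\[
h(\mathbf g_0\mathbf x+\mathbf z_0\mid\mathbf u)\le h(\mathbf g\mathbf x+\mathbf z\mid\mathbf u,\mathbf g)+\log\tfrac1\epsilon+\epsilon\log(1+\E\|\mathbf x\|^2)+C,
\]
where $C$ depends only on $m$ and the channel law.
\end{lemma}

For sets of receivers $\cA,\cS$, put
\[
I(\cA|\cS)=I(\mathbf x^n;\mathbf y_\cA^n\mid\mathbf w_\cS,\cG^n)=h(\mathbf y_\cA^n\mid\mathbf w_\cS,\cG^n)-|\cA|\,n\log(\pi e).
\]
This quantity is nonnegative and increases with $\cA$. We write $\gtrsim$ for an inequality that holds up to $nO(\log\log P_0)$ and Fano terms.

\begin{lemma}[Entropy Ratio Inequality]\label{ratio}
If $\cA\subseteq\cD$ and $i\notin\cA$, then
\[
I(\cA|\cS)\gtrsim\frac{|\cA|}{|\cA|+1}\,I(\cA\cup\{i\}|\cS).
\]
\end{lemma}

\begin{lemma}[No-CSIT Comparison; cf. \cite{DJ,RHC}]\label{nocsit}
If $j\in\cN$, then $I(\{j\}|\cS)\gtrsim I(\{i\}|\cS)$ for every $i$.
\end{lemma}

For $i\in\cA\setminus\cS$, the chain rule and Fano's inequality give
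\begin{equation}\label{fano}
I(\cA|\cS)\gtrsim nR_i+I(\cA|\cS\cup\{i\}).
\end{equation}
Fix $\pi$, and define
\[
\cA_l=\cD\cap\{\pi(1),\dots,\pi(l)\},\qquad \cS_l=\cN\cup\{\pi(1),\dots,\pi(l)\},
\]
\[
J_l=I(\cA_{l-1}\cup\{\pi(l)\}|\cS_{l-1}),\qquad J_{p+q+1}=0 .
\]
Every receiver satisfies $n\log P_0\gtrsim I(\{j\}|\emptyset)$. Applying (\ref{fano}) and Lemma~\ref{nocsit} to the receivers of $\cN$ one after another yields
\[
n\log P_0\gtrsim n\sum_{j\in\cN}R_j+J_1 .
\]
Next, (\ref{fano}), monotonicity and Lemma~\ref{ratio} give
\[
J_l\gtrsim nR_{\pi(l)}+I(\cA_l|\cS_l)\gtrsim nR_{\pi(l)}+\frac{a_l}{a_l+1}J_{l+1}.
\]
By (\ref{weights}), $J_1\gtrsim n\sum_l\omega_lR_{\pi(l)}$. Dividing by $n\log P_0$ and taking $n\to\infty$ and then $P_0\to\infty$ proves (\ref{outer}).

\subsection{Proof of Achievability}

The receivers in $\cN$ can be served by time sharing, so assume $\cN=\emptyset$. For $q=0$, zero-forcing suffices.

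For $p=0$, sort the rates in decreasing order and put $d_{q+1}=0$. The scheme of \cite{MAT} gives $1/H_s$ DoF to each of $s$ delayed receivers. Serving the first $s$ receivers for a fraction $(d_s-d_{s+1})H_s$ of the time achieves $d$ in total time $\sum_sd_s/s\le1$.

For $q=1$, sort the rates in $\cP$ as $d_1\ge\dots\ge d_p$, and put $d_0=1$ and $d_{p+1}=0$. The proof of \cite[Proposition 2]{LTA} gives one DoF to each of $s$ instantaneous receivers and $2^{-s}$ to the delayed one. Using this scheme for a fraction $d_s-d_{s+1}$ of the time, $0\le s\le p$, gives the delayed receiver $1-\sum_{s=1}^p2^{-s}d_s$. This meets (\ref{outer}).

It remains to treat $\cD=\{1,2\}$ and $\cP=\{a,b\}$; the case $p=1$ is the face $d_b=0$.

\subsubsection{Extreme points}
Assume $d_a\ge d_b$ and $d_1\ge d_2$. Then (\ref{outer}) implies $d_a\le1$ and $d_1+\varphi\le1$, where
\[
\varphi(d_a,d_b,d_2)=\max\Big\{\frac{d_a}2+\frac{d_b}4+\frac{d_2}8,\ \ \frac{d_a}2+\frac{d_b}6+\frac{d_2}4,\ \ \frac{d_a}3+\frac{2d_b}9+\frac{d_2}2\Big\}.
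\]
Increase $d_1$ until $d_1+\varphi=1$. By homogeneity, it suffices to deliver $(d_a,d_b,d_2+\sigma,d_2)$ symbols in time $T=d_2+\sigma+\varphi$ whenever $\sigma\ge0$ and $T\ge d_a$. Put
\[
r_1=(1,0,0),\ r_2=(1,1,0),\ r_3=(27,27,14),\ r_4=(4,3,2),\ r_5=(3,0,2),\ r_6=(0,0,2).
\]
The three cones on which $\varphi$ is linear have the rays $(r_1,r_2,r_3,r_4)$, $(r_1,r_4,r_5)$ and $(r_3,r_4,r_5,r_6)$, in cyclic order. At $\sigma=0$, the values of $T-d_a$ on $r_1,\dots,r_6$ are $-\frac12,-\frac14,9,1,1,3$.

After imposing $T\ge d_a$, the extreme rays are therefore $r_3,\dots,r_6$, the $\sigma$-axis, and the points with $T=d_a$ on five two-dimensional faces. These faces join $r_1$ to $r_4$, $r_5$ or the $\sigma$-axis, and $r_2$ to $r_3$ or the $\sigma$-axis. Table~\ref{tab} lists all ten rays. Those with $d_b=0$ need at most three antennas.

\begin{table}[h]
\centering
\caption{Extreme rays for $PPDD$, written as $(m_a,m_b,m_1,m_2;\,n)$}\label{tab}
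\begin{tabular}{|l|l|}\hline
Ray & Scheme\\\hline
$(0,0,1,0;1)$ & single-user transmission\\
$(0,0,2,2;3)$ & \cite{MAT}\\
$(2,0,1,0;2)$ & \cite{MJS}\\
$(4,4,1,0;4)$, $(5,0,2,2;5)$ & \cite{ATS}\\
$(3,0,2,2;4)$ & \cite{LTA}\\
$(4,3,2,2;5)$, $(6,3,2,2;6)$, $(27,27,14,14;36)$, $(9,9,2,2;9)$ & below\\\hline
\end{tabular}
\end{table}

\subsubsection{Building blocks}
A slot is described by four forms $(s_a,s_b;v_1,v_2)$. Using four antennas, the transmitter inverts the channels of $\cP$ to deliver $s_a$ to $\Rx_a$ and $s_b$ to $\Rx_b$. It sends $v_1,v_2$ in the null space of these channels. Each of $\Rx_1,\Rx_2$ receives a combination of the four forms, and the transmitter learns it before the next slot. Given the past, the eight coefficients have a joint density. Thus all coefficients and $2\times2$ determinants used below are almost surely nonzero.

A \emph{MAT block} is the following version of the two-user scheme of \cite{MAT}. In its slot $j\in\{1,2\}$, the forms $v_1,v_2$ are two new symbols of $\Rx_j$, and $s_a,s_b$ are any forms known to $\Rx_j$. Let $u$ be the sum of what $\Rx_2$ receives in slot 1 and what $\Rx_1$ receives in slot 2. Once both receivers learn $u$, each has two independent equations in its two symbols. The third slot sends $v_1=u$, with $s_a,s_b$ known to both receivers and zero unless stated otherwise.

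\subsubsection{The ray $(4,3,2,2;5)$}
Here and in the next scheme, the $\alpha$'s are symbols of $\Rx_a$ and the $\beta$'s are symbols of $\Rx_b$. Send $(\alpha_1,\beta;\beta',\beta'')$ and then $(\alpha_2,\alpha_1;\alpha_2',\alpha_2'')$. Follow with a MAT block whose slot $j$ has $s_a=y_j(2)$ and $s_b=y_j(1)$. Both $\Rx_a$ and $\Rx_b$ have received $\alpha_1$, so each can solve for its two remaining symbols.

\subsubsection{The ray $(6,3,2,2;6)$}
We deliver $(12,6,4,4)$ symbols in twelve slots. Let $c_j,c_j'$ be symbols of $\Rx_j$, and let $\eta_j,\eta_j'$ be further symbols of $\Rx_a$. The first six slots are
\begin{align*}
t=1,2:&\quad(\alpha_t,\beta_t;\beta_t',\beta_t''),\\
t=3:&\quad(\alpha_3,\alpha_1;\alpha_3',\alpha_3''),\\
t=3+j,\ j=1,2:&\quad(\alpha_{3+j},y_j(1);c_j+\eta_j,c_j'+\eta_j'),\\
t=6:&\quad(\alpha_6,\alpha_2;y_2(4)+y_1(5),0).
\end{align*}
Now $\Rx_j$ can compute $c_j+\xi_j$ and $c_j'+\xi_j'$, where $\xi_j-\eta_j$ and $\xi_j'-\eta_j'$ are combinations of $\alpha_2,\alpha_{3+j},\alpha_6$.

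In slot $6+j$ send $(\xi_j,0;\xi_j',0)$, and let $e_j$ be what the other delayed receiver hears. In slot 9 send $(e_1+e_2,0;0,0)$. Both delayed receivers now know $e_1$ and $e_2$. Hence $\Rx_j$ finds $\xi_j,\xi_j'$ and then $c_j,c_j'$.

Finish with a MAT block that has $s_a=y_j(3)$ and $s_b=y_j(2)$ in its slot $j$, and $s_a=e_1$ in its third slot. Then $\Rx_a$ recovers $\alpha_1,\dots,\alpha_6,\alpha_3',\alpha_3''$ and the four $\eta$'s. Since $\Rx_b$ has received $\alpha_1$ and $\alpha_2$, it recovers its six symbols.

\subsubsection{Preparatory slots}
The last two schemes begin with slots that involve only $W_a$ and $W_b$. To \emph{open a triple} for $\Rx_b$ means to take three new symbols of $\Rx_b$, use one as $s_b$, and add the others to $v_1$ and $v_2$. The triple is decoded once $\Rx_b$ learns its contributions to $y_1(t)$ and $y_2(t)$.

A \emph{pair at $\Rx_j$} is a form $\alpha+\beta$ known to $\Rx_j$, with components $\alpha\in W_a$ and $\beta\in W_b$. Write $j'=3-j$. We use the following slots, and their mirror images with $a$ and $b$ exchanged.
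\begin{itemize}
\item $\mathsf A$: Open triples for both $\Rx_a$ and $\Rx_b$. Each delayed receiver obtains a pair.
\item $\mathsf B_j^a$: Take two pairs at $\Rx_j$, with $a$-components $\alpha,\alpha'$. Set $s_a=\alpha$, add $\alpha'$ to $v_1$, and open a triple for $\Rx_b$. By subtracting the pairs, $\Rx_j$ obtains a form in $W_b$. Meanwhile $\Rx_{j'}$ obtains a pair whose $a$-component $\hat\alpha$ is a combination of $\alpha$ and $\alpha'$. The same combination of the two old pairs is a pair at $\Rx_j$. Thus $\hat\alpha$ is a component of a pair at each delayed receiver, and we call it \emph{shared}.
\item $\mathsf C^a$: Take a shared $\hat\alpha\in W_a$, set $s_a=\hat\alpha$, and open a triple for $\Rx_b$. By subtracting its pair, each delayed receiver obtains a form in $W_b$.
\item $\mathsf D^a$: Take a shared $\hat\alpha\in W_a$, set $s_b=\hat\alpha$, and open a triple for $\Rx_a$. Each delayed receiver obtains a form in $W_a$.
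\end{itemize}
Call the forms in $W_a$ or $W_b$ obtained in this way \emph{pure}. Each contribution of a triple of $\Rx_a$ is either the $a$-component of a pair, or a pure form plus a combination of such components. Hence \emph{$\Rx_a$ decodes all its triples if it learns the pure forms in $W_a$ and the $a$-components of all the pairs created}. The same holds for $\Rx_b$.

\subsubsection{The ray $(27,27,14,14;36)$}
Three $\mathsf A$ slots create pairs $F_j^1,F_j^2,F_j^3$ at $\Rx_j$. For $j=1,2$, apply $\mathsf B_j^a$ to $(F_j^1,F_j^2)$ and $\mathsf B_j^b$ to $(F_j^1,F_j^3)$. Use each of the four shared forms in one $\mathsf C$ slot and one $\mathsf D$ slot. These fifteen slots open nine triples for each of $\Rx_a,\Rx_b$.

Each $\Rx_j$ now knows five pure forms in $W_a$, and two pairs whose $b$-components are the two shared forms in $W_b$. Run seven MAT blocks, and send these seven forms as $s_a$ in their slots $j$. Choose $s_b$ symmetrically.

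We check the decoding condition for $\Rx_a$. It received the shared forms in $W_b$ during the $\mathsf D^b$ slots, so it extracts the $a$-components of the four pairs sent to it. It received the shared forms in $W_a$ during the $\mathsf C^a$ slots. This accounts for all pairs created in $\mathsf B$ slots. It also gives the $a$-components of a combination of $F_j^1,F_j^2$ and of a combination of $F_j^1,F_j^3$. The $a$-component of $F_j^1$ was delivered in $\mathsf B_j^a$, so all three are determined. The total duration is $15+21=36$.

\subsubsection{The ray $(9,9,2,2;9)$}
A \emph{round} has nine slots: one $\mathsf A$ slot, the four $\mathsf B$ slots, and one $\mathsf C$ slot for each shared form. Slot $\mathsf B_j^a$ uses the pair at $\Rx_j$ from the current $\mathsf A$ slot and the pair created in $\mathsf B_{j'}^b$ in the previous round. Slot $\mathsf B_j^b$ is symmetric. One extra $\mathsf A$ slot supplies the missing pairs of the first round. Two extra slots deliver the unused components after the last round.

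Every $a$-component is then shared, delivered at the end, or an input of a $\mathsf B^a$ slot. In the last case it is determined by that slot's $s_a$ and shared form. So only the pure forms remain to be delivered. A round opens five triples for each of $\Rx_a,\Rx_b$, and gives each $\Rx_j$ three pure forms in $W_a$ and three in $W_b$.

Consider three rounds. They give each $\Rx_j$ nine pure forms of each kind. Deliver five of each kind in the first two slots of five MAT blocks, and omit the third slots. This takes ten slots and leaves forms $u_1,\dots,u_5$ that both delayed receivers need.

For $j=1,2$, let $\alpha_1,\dots,\alpha_4$ and $\beta_1,\dots,\beta_4$ be the remaining pure forms known to $\Rx_j$, and send
\[
(\alpha_1,\beta_1;\alpha_2+\beta_2,u_1),\quad(\alpha_3,\bar\beta;\alpha_4,u_2),\quad(\bar\alpha,\beta_3;\beta_4,u_3),\quad(\alpha^*,\beta^*;u_{3+j},0).
\]
Here $\bar\alpha+\bar\beta$, with $\bar\alpha\in W_a$ and $\bar\beta\in W_b$, is what $\Rx_{j'}$ receives in the first slot apart from its $u_1$ term. Removing the $u_2$ term and a multiple of $\bar\alpha+\bar\beta$ from what $\Rx_{j'}$ receives in the second slot leaves a combination $\alpha^*$ of $\alpha_3,\alpha_4,\bar\alpha$. The third slot defines $\beta^*$ in the same way.

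Each delayed receiver learns $u_1,u_2,u_3$ from its own run. It therefore knows $\alpha^*,\beta^*$ for both runs, and obtains $u_4,u_5$. From $\alpha_1,\alpha_3,\bar\alpha,\alpha^*$, receiver $\Rx_a$ finds $\alpha_1,\dots,\alpha_4$, and likewise for $\Rx_b$. Thus $27+10+8=45$ slots deliver $(45,45,10,10)$ symbols. The three extra slots become negligible as the number of rounds grows. This completes the proof of Theorem~\ref{main}.

\section{MISO BC with Many Instantaneous-CSIT Receivers}

Theorem~\ref{main} shows that linear schemes attain $\cO$ for every $p$ when $q\le1$. No larger $q$ has this property.

\begin{theorem}\label{fail}
There is an integer $p_0$ such that $\LDoF_{\rm region}\ne\cO$ whenever $p\ge p_0$ and $q\ge2$.
\end{theorem}

Let $1,2\in\cD$. Throughout this section $\cA$ is one of $\{1\},\{2\},\{1,2\}$, and we write $\ell=|\cA|$ and $\rho=\ell/(\ell+1)$. Let $r_\cA(\cS)$ be the rank of the forms received by $\cA$ after all messages outside $\cS$ are set to zero. Along a sequence of schemes, $o(n)$ denotes a quantity whose ratio to the block length tends to zero.

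\begin{lemma}[Alignment Obstruction]\label{obst}
There is an integer $\kappa$ for which no sequence of linear schemes, each with a set $\cR\subseteq\cP$ of size $\kappa$, satisfies almost surely
\begin{equation}\label{hyp}
m_a=n-o(n)\quad(a\in\cR),\qquad r_\cA(\cR)\le\ell(1-\rho^\kappa)n+o(n)\quad\text{for all three }\cA .
\end{equation}
\end{lemma}

\subsection{Key Ingredients for Proof of Lemma~\ref{obst}}\label{ingr}

Fix $\kappa\ge3$ and assume (\ref{hyp}). Set all messages outside $\cR$ to zero. Let $\Pi_\cS$ be the projection onto $\bigoplus_{a\in\cS}W_a$, and put $s_a(t)=\Pi_ay_a(t)$.

The span of the $n$ forms received by $\Rx_a$ contains $W_a$, which has dimension $n-o(n)$. Therefore
\[
Q^t=\operatorname{span}\{\Pi_by_a(\tau):a,b\in\cR,\ a\ne b,\ \tau\le t\}
\]
has dimension $o(n)$. Let $U_t$ be the sum of $Q^t$ and the row space of $V(t)$. It contains every $s_a(t)$, and it is determined before $\mathbf g_1(t),\mathbf g_2(t)$ are drawn.

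We build spaces $K_\cA$ one vector at a time. Slot $t$ first adds $Q^t$ to each of them. It then adds $y_1(t)$ to $K_1,K_{12}$, and finally $y_2(t)$ to $K_2,K_{12}$. The additions of $Q^t$ take $o(n)$ steps in all, so they change each dimension considered below by $o(n)$. Since the channels have densities, we have the following.
\begin{itemize}
\item[(G)] Consider a polynomial map on $U_t$ that is nonzero, constant on cosets of $Q^t$, and determined before $\mathbf g_j(t)$ is drawn. Almost surely it does not vanish at $y_j(t)$. In particular, for a subspace $Z\supseteq Q^t$ so determined, $y_j(t)\in Z$ implies $U_t\subseteq Z$.
\end{itemize}
For each scheme we fix a realization for which (\ref{hyp}) and the finitely many uses of (G) hold.

For $a\in\cS\subseteq\cR$, define
\begin{align*}
T_\cA(\cS)&=\{t:\Pi_\cS U_t\subseteq\Pi_\cS K_\cA\text{ just before }y_1(t),y_2(t)\text{ are added}\},\\
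\Lambda_\cA^a(\cS)&=W_a\cap\Pi_\cS K_\cA,\qquad B_a(T)=\operatorname{span}\{s_a(t):t\in T\}.
\end{align*}
The set $T_\cA(\cS)$ consists of the slots in which $\cA$ learns nothing new about the messages in $\cS$. It grows with $\cA$ and shrinks as $\cS$ grows. Spaces take their final values unless we are following their growth.

For subspaces, $X\approx Y$ means $\dim(X+Y)-\dim(X\cap Y)=o(n)$. This relation is preserved by sums and intersections. Because $s_a(1),\dots,s_a(n)$ span $W_a$, we have $\dim B_a(T)=|T|-o(n)$ and $B_a(T)\cap B_a(T')\approx B_a(T\cap T')$. This gives a counting rule.
\begin{itemize}
\item[(C)] Suppose $Z'\subseteq Z\subseteq W_a$ and $Z'\approx B_a(T')$. If $T\cap T'=\emptyset$ and $s_a(t)\in Z$ for all $t\in T$, then $|T|\le\dim Z-\dim Z'+o(n)$.
\end{itemize}

The next three lemmas are proved in Appendices~\ref{apptight}--\ref{apppair}.

\begin{lemma}[Tightness]\label{tight}
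We have $|T_\cA(\cS)|=\rho^{|\cS|}n+o(n)$ and $\Lambda_\cA^a(\cS)\approx B_a(T_\cA(\cS))$.
\end{lemma}

\begin{lemma}[Transitivity]\label{trans}
For distinct $a,b,c\in\cR$, all but $o(n)$ slots of $T_\cA(ab)\cap T_\cA(ac)$ belong to $T_\cA(abc)$.
\end{lemma}

\begin{lemma}[Two-Receiver Inequality]\label{pair}
For distinct $a,b\in\cR$, let
\[
\nu=|T_1(ab)\cap T_2(ab)|,\qquad Y=\sum_{j=1}^2\sum_{r\in\{a,b\}}|T_{j'}(ab)\cap T_j(r)|,
\]
and let $\chi_j=|(T_j(a)\cap T_j(b))\setminus T_j(ab)|$, where $j'=3-j$. Then
\[
|T_1(a)\cap T_2(a)|\ge\frac n3-o(n),\qquad 23\nu\le\frac n2+3Y+3(\chi_1+\chi_2)+o(n).
\]
\end{lemma}

\subsection{Proof of Lemma~\ref{obst}}

For each $\cA$ and $t$, form the graph whose vertices are the $a\in\cR$ with $t\in T_\cA(a)$ and whose edges are the $ab$ with $t\in T_\cA(ab)$. By Lemma~\ref{trans}, apart from $o(n)$ slots, this graph is a disjoint union of cliques, and its triangles are the triples with $t\in T_\cA(abc)$. Let $b_1\ge b_2\ge\dots$ be the clique sizes divided by $\kappa$, and let $\beta_\cA=\sum_ib_i$.

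Below, $\E$ averages over slots. The constants in $O(\cdot)$ are absolute, and we omit terms that vanish along the sequence. Lemma~\ref{tight} gives $\E\beta_\cA=\rho$ and $\E\sum_ib_i^s=\rho^s+O(1/\kappa)$ for $s=2,3$. Hence
\begin{equation}\label{moment}
\E\sum_ib_i(b_i-\rho)^2=O(1/\kappa).
\end{equation}

First take $\cA=\{1,2\}$, so that $\rho=\frac23$. Since $b_i\le\frac12$ for $i\ge2$, (\ref{moment}) implies
\begin{equation}\label{oneclique}
\E\sum_{i\ge2}b_i=O(1/\kappa),\qquad\operatorname{Var}\beta_\cA=O(1/\kappa).
\end{equation}
The second estimate follows from the first because $\beta_\cA^2\le b_1^2+2\sum_{i\ge2}b_i$.

By Chebyshev's inequality, $\beta_{12}\le\frac34$ outside a fraction $O(1/\kappa)$ of the slots. Now take $\cA=\{j\}$, so that $\rho=\frac12$. We have $\beta_j\le\beta_{12}$, so outside that fraction $b_i\le\frac38$ for $i\ge2$. Thus (\ref{moment}) gives (\ref{oneclique}) in this case too.

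Let $\gamma$ be the fraction of $\cR$ that is a vertex for both $\{1\}$ and $\{2\}$, and let $f=\E\gamma$. Denote averages over pairs $a\ne b$ by a bar. By (\ref{oneclique}),
\begin{align*}
\bar\chi_j/n&=O(1/\kappa),\\
\bar\nu/n&\ge\E\gamma^2-O(1/\kappa)\ge f^2-O(1/\kappa),\\
\bar Y/n&\le2\,\E[\gamma(\beta_1+\beta_2)]+O(1/\kappa)=2f+O(\kappa^{-1/2}).
\end{align*}
Lemma~\ref{pair} now yields $f\ge\frac13$ and
\[
23f^2-6f-\tfrac12\le O(\kappa^{-1/2}).
\]
For $f\ge\frac13$, the left side is at least $\frac1{18}$. This is a contradiction when $\kappa$ is large.

\subsection{Proof of Theorem~\ref{fail}}

Give rate $\lambda$ to $\Rx_1,\Rx_2$, rate $\mu$ to each receiver in $\cP$, and rate zero to all others, where
\begin{equation}\label{point}
(1+2^{-p-1})\lambda+(1-2^{-p})\mu=1,\qquad\tfrac32\lambda+\big(1-(\tfrac23)^p\big)\mu=1 .
\end{equation}
Subtracting gives $\lambda=2\mu\big((\frac23)^p-2^{-p}\big)/(1-2^{-p})$. For large $p$ both rates lie in $(0,1)$, and $\lambda\to0$ and $\mu\to1$ as $p\to\infty$.

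This tuple belongs to $\cO$. Orderings that start in $\cP$ only require $\mu\le1$. For the others, the weights are nonincreasing, so we may assume that $1,2$ are the first two delayed receivers. The total weight of $\cP$ is $1-\prod_{\pi(l)\in\cP}a_l/(a_l+1)$, so further delayed receivers may be placed last. If $i$ receivers of $\cP$ lie between $1$ and $2$, the left side of (\ref{outer}) is
\[
\lambda+\mu+2^{-i-1}\lambda-(\tfrac23)^p(\tfrac34)^i\mu .
\]
This is a convex function of $(\frac34)^i$, and by (\ref{point}) it equals $1$ at $i=0$ and $i=p$. Hence it is at most $1$.

Suppose that the tuple belongs to $\LDoF_{\rm region}$ for arbitrarily large $p$. For each such $p$, take a scheme whose rates are within $4^{-p}$ of it. We use \cite[Lemma 6]{LTA}: for any subset of the messages, adding one receiver to a set of $\ell$ delayed receivers almost surely multiplies the received rank by at most $(\ell+1)/\ell$. Together with decodability, it gives
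\[
r_\cA(\cS)\ge\rho\big(m_i+r_\cA(\cS\setminus\{i\})\big)\qquad(i\in\cS\setminus\cA).
\]
Put $\theta_\cA(\cS)=1-r_\cA(\cS)/(\ell n)$, and choose $\cR\subseteq\cP$ of size $\kappa$. Iterating over $\cP\setminus\cR$ gives
\[
\theta_\cA(\cP)\le\rho^{p-\kappa}\theta_\cA(\cR)+1-\mu+4^{-p}.
\]
On the other hand, $n\ge m_j+r_j(\cP)$ for $j=1,2$, and
\[
n\ge m_1+r_1(\cP\cup\{2\})\ge m_1+\tfrac12r_{12}(\cP\cup\{2\})\ge m_1+\tfrac12m_2+\tfrac12r_{12}(\cP).
\]
Thus $\theta_j(\cP)\ge\lambda-4^{-p}$ and $\theta_{12}(\cP)\ge\frac32\lambda-2\cdot4^{-p}$. Using (\ref{point}), we obtain
\[
\theta_j(\cR)\ge2^{-\kappa}(\mu-\lambda/2)-o(1),\qquad\theta_{12}(\cR)\ge(\tfrac23)^\kappa\mu-o(1)
\]
as $p\to\infty$. This sequence of schemes satisfies (\ref{hyp}), contradicting Lemma~\ref{obst}.

\section{Conclusion}

We proved an outer bound for the MISO broadcast channel with hybrid CSIT that holds for all codes and any number of receivers. It gives the exact DoF region for $q\le1$, for $p=0$, and for $p,q\le2$, and it gives the sum-DoF of all large networks to first order. Linear schemes do not attain it in general.

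The region for arbitrary $(p,q)$ remains undetermined, and the smallest open case is $PDDD$. We have not computed the threshold $p_0$. Our obstruction relies on intersections of subspaces, so it does not decide whether non-linear codes attain $\cO$. If they do, they strictly outperform linear schemes on this channel.

\appendices

\section{Proof of Lemmas~\ref{slot}--\ref{nocsit}}\label{appent}

\subsection{Proof of Lemma~\ref{slot}}

The argument is an energy estimate of the kind used by Kaufman \cite{Kau} for projections. Condition on a value of $\mathbf u$. Let $\mathbf x'$ be an independent copy of $\mathbf x$, let $\mathbf s=\mathbf g_0\mathbf x$, and define
\[
\psi(v)=\E\,\frac1{1+|v-\mathbf g_0\mathbf x'|^2}.
\]
Let $\phi$ be the noise density. For a fixed $\Delta\ne0$, the density of $\mathbf g\Delta$ is at most $mf_{\max}/\|\Delta\|^2$, as one sees from the largest entry of $\Delta$. Since $\phi\le1$ and $\int\phi=1$,
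\[
\E\,\phi(\mathbf z+\mathbf g\Delta)\le\frac{C_1}{1+\|\Delta\|^2}\le\frac{C_1(1+\|\mathbf g_0\|^2)}{1+|\mathbf g_0\Delta|^2}.
\]
Jensen's inequality in $(\mathbf g,\mathbf z)$ gives
\begin{align}
h(\mathbf g\mathbf x+\mathbf z\mid\mathbf g)&=-\E\log\E_{\mathbf x'}\phi\big(\mathbf z+\mathbf g(\mathbf x-\mathbf x')\big)\nonumber\\
&\ge-\E\log\psi(\mathbf s)-\log\big(C_1(1+\|\mathbf g_0\|^2)\big).\label{low}
\end{align}

By H\"older's inequality,
\[
\int_{\mathbb C}(1+|v|^2)^{-\epsilon}\psi(v)\,dv\le\int_{\mathbb C}(1+|v|^2)^{-1-\epsilon}dv=\pi/\epsilon .
\]
Using the normalized integrand on the left as a test density, we get
\begin{equation}\label{up}
h(\mathbf s+\mathbf z_0)\le\log\frac\pi\epsilon+\epsilon\,\E\log(1+|\mathbf s+\mathbf z_0|^2)-\E\log\psi(\mathbf s+\mathbf z_0).
\end{equation}
The inequality $1+|v+z|^2\le2(1+|v|^2)(1+|z|^2)$ implies
\[
\psi(\mathbf s+\mathbf z_0)\ge\frac{\psi(\mathbf s)}{2(1+|\mathbf z_0|^2)},\qquad 1+|\mathbf s+\mathbf z_0|^2\le2(1+|\mathbf z_0|^2)(1+\|\mathbf g_0\|^2)(1+\|\mathbf x\|^2).
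\]
Substitute these in (\ref{up}), subtract (\ref{low}), and average over $\mathbf u$. Concavity of the logarithm finishes the proof.

In the next two proofs we take $\epsilon=1/\log(e+P_0)$ and let $\delta_t$ be the error term of the lemma for $\mathbf x(t)$. By concavity and the power constraint, $\sum_t\delta_t=nO(\log\log P_0)$.

\subsection{Proof of Lemma~\ref{ratio}}

The slot-by-slot comparison follows the pattern of entropy leakage arguments such as \cite{VMA}. The case $\cA=\emptyset$ is trivial, so let $\cA=\{j_1,\dots,j_a\}$. For given $t$ and $l$, let $\mathbf u$ consist of $\mathbf w_\cS$, $\mathbf y_\cA^{t-1}$, the outputs $\mathbf y_{j_1}(t),\dots,\mathbf y_{j_{l-1}}(t)$, and all channel vectors up to time $t$ except $\mathbf g_{j_l}(t)$.

Because $j_l\in\cD$, the vector $\mathbf g_{j_l}(t)$ is independent of $(\mathbf x(t),\mathbf u)$. Lemma~\ref{slot} gives
\[
h(\mathbf y_i(t)\mid\mathbf y_i^{t-1},\mathbf y_\cA^n,\mathbf w_\cS,\cG^n)\le h(\mathbf y_i(t)\mid\mathbf u)\le h(\mathbf y_{j_l}(t)\mid\mathbf u,\mathbf g_{j_l}(t))+\delta_t .
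\]
Future channels are independent of the variables in the last entropy. It is therefore the $(t,l)$ term in the chain rule for $h(\mathbf y_\cA^n\mid\mathbf w_\cS,\cG^n)$. Summing over $t$ and $l$ gives
\[
a\,h(\mathbf y_i^n\mid\mathbf y_\cA^n,\mathbf w_\cS,\cG^n)\le h(\mathbf y_\cA^n\mid\mathbf w_\cS,\cG^n)+a\sum_t\delta_t ,
\]
which is the claim.

\subsection{Proof of Lemma~\ref{nocsit}}

Let $i\ne j$ and $\mathbf v_t=(\mathbf y_i^{t-1},\mathbf y_j(t+1),\dots,\mathbf y_j(n),\mathbf w_\cS)$. Replacing the outputs one at a time, as in the sum identity of \cite{CK}, gives
\[
I(\{i\}|\cS)-I(\{j\}|\cS)=\sum_t\big[h(\mathbf y_i(t)\mid\mathbf v_t,\cG^n)-h(\mathbf y_j(t)\mid\mathbf v_t,\cG^n)\big].
\]
Let $\mathbf u$ consist of $\mathbf v_t$ and all channel vectors except $\mathbf g_j(t)$. The encoder never sees $\mathbf g_j(t)$, so this vector is independent of $(\mathbf x(t),\mathbf u)$. By Lemma~\ref{slot}, the $t$th term is at most $\delta_t$.

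\section{Proof of Proposition~\ref{asym}}\label{appasym}

Zero-forcing and the scheme of \cite{MAT} give the lower bound. If $p=0$ or $q=0$, the upper bound follows directly from (\ref{outer}).

Otherwise, for $1\le b\le q$, order $b$ delayed receivers first, then $\cP$, then the other delayed receivers. Averaging (\ref{outer}) over permutations of $\cP$ and of $\cD$ gives
\[
\frac{1-e^{-p/(b+1)}}p\sum_{j\in\cP}d_j+\frac{H_b}q\sum_{j\in\cD}d_j+\sum_{j\in\cN}d_j\le1 .
\]
Hence
\[
\DoF_{\rm sum}\le\max\Big\{\frac p{1-e^{-p/(b+1)}},\frac q{H_b}\Big\}.
\]
Taking $b=q$ and using $d_j\le1$ also gives $\DoF_{\rm sum}\le p+q/H_q$.

If $p\le q/H_q^2$, then $q\to\infty$ and the latter bound suffices. Otherwise $p\to\infty$, and we take $b=\min\{q,\lceil p/\log p\rceil\}$. Then $p/(b+1)\to\infty$ and $H_b/H_q\to1$.

\section{Proof of Lemma~\ref{tight}}\label{apptight}

Let $w(\cS)=\dim\Pi_\cS K_\cA$. Let $\varrho_t$ be the dimension of $\Pi_\cS U_t$ modulo $\Pi_\cS K_\cA$ just after $Q^t$ is added. By (G), the $\ell$ received forms of slot $t$ increase $\dim\Pi_\cS K_\cA$ by $\min(\ell,\varrho_t)$. If $N$ counts the slots with $\varrho_t\ge\ell$, then $\ell N\le w(\cS)$.

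Fix $a\in\cS$, and follow the space $\Pi_\cS K_\cA+\operatorname{span}\{s_a(\tau):\tau\le t\}$. The received forms and $s_a(t)$ increase its dimension by at most $\min(\ell+1,\varrho_t)$. Its final dimension is $m_a+w(\cS\setminus a)$. Therefore
\begin{equation}\label{chain}
n+w(\cS\setminus a)\le w(\cS)+N+o(n)\le w(\cS)/\rho+o(n).
\end{equation}

Iterating (\ref{chain}) along any maximal chain of subsets of $\cR$ gives $w(\cR)\ge\ell(1-\rho^\kappa)n-o(n)$. By (\ref{hyp}), every step is an equality up to $o(n)$. Thus
\[
w(\cS)=\ell(1-\rho^{|\cS|})n+o(n),\qquad N=w(\cS)/\ell+o(n).
\]
Only $o(n)$ slots can then have $0<\varrho_t<\ell$. Since $T_\cA(\cS)$ is the set of slots with $\varrho_t=0$, the first claim follows.

Finally, $\Lambda_\cA^a(\cS)$ contains $B_a(T_\cA(\cS))$ and has dimension $w(\cS)-w(\cS\setminus a)=\rho^{|\cS|}n+o(n)$. This proves the second claim.

\section{Proof of Lemma~\ref{trans}}\label{apptrans}

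Project everything by $\Pi_{abc}$ and drop the subscript $\cA$. Define
\[
N=\sum_{r\in\{a,b,c\}}(K\cap\ker\Pi_r),\qquad\Delta=K/N .
\]
We have $\Pi_aN=\Lambda^a(ab)+\Lambda^a(ac)$ and $\Delta\cong\Pi_aK/\Pi_aN$. By Lemma~\ref{tight}, the final dimension of $\Delta$ is
\begin{equation}\label{dimD}
\dim\Delta=(\rho-2\rho^2)n+|T(ab)\cap T(ac)|+o(n).
\end{equation}

For each slot, form the graph on a subset of $\{a,b,c\}$ with vertex $r$ if $t\in T(r)$ and edge $rr'$ if $t\in T(rr')$. Let $c(t)$ be its number of components, with $c(t)=0$ for the empty graph. By (C), we may discard $o(n)$ slots and assume that, for every isolated vertex $r$,
\begin{equation}\label{iso}
s_r(t)\text{ does not belong to the final space }\Pi_rN .
\end{equation}
We claim that each received form $y$ added in slot $t$ changes $\dim\Delta$ by at most $1-c(t)$. This is clear if $c(t)=0$.

For a vertex $r$, define a linear map $\phi_r$ from $U_t$ to the current space $\Delta$ as follows. Given $u$, choose $F\in K$ with $\Pi_rF=\Pi_ru$, and let $\phi_r(u)$ be the class of $F$. For $u=y$, the difference $y-F$ belongs to the new space $N$. Hence, if there is a vertex, the new $\Delta$ is a quotient of the old one, and all differences $\phi_r(y)-\phi_{r'}(y)$ vanish in it. This proves the claim for $c(t)=1$.

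The maps $\phi_r-\phi_{r'}$ vanish on $Q^t$, so (G) applies to them. Put $\sigma_r=\phi_r(s_r(t))$, and note that $\phi_{r'}(s_r(t))=0$ for $r'\ne r$. If $r$ is isolated, (\ref{iso}) shows that $\sigma_r$ is nonzero in both the old and the new $\Delta$.

If $c(t)=2$, there is an isolated vertex $r$ and another vertex $r'$. The map $\phi_r-\phi_{r'}$ takes the value $\sigma_r\ne0$ at $s_r(t)$. By (G) it is nonzero at $y$, and the dimension drops by at least one.

If $c(t)=3$, let $f=\phi_a-\phi_b$ and $f'=\phi_a-\phi_c$. Suppose that $f(u)\wedge f'(u)=0$ for all $u\in U_t$. Polarizing against $s_b(t)$ gives $\sigma_b\wedge f'(u)=0$ for all $u$. Since $f'(s_a(t))=\sigma_a\ne0$, (G) makes $f'(y)$ a nonzero multiple of $\sigma_b$. Then $\sigma_b$ vanishes in the new $\Delta$, a contradiction. So $f\wedge f'$ is not identically zero. By (G), $f(y)$ and $f'(y)$ are independent, and the dimension drops by at least two. The claim is proved.

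Now $c(t)$ is at least the number of vertices, minus the number of edges, plus the indicator of $t\in T(abc)$. Lemma~\ref{tight} and the identity $\ell(1-\rho)=\rho$ give
\[
\dim\Delta\le\ell(1-3\rho+3\rho^2-\rho^3)n+o(n)=\rho(1-\rho)^2n+o(n).
\]
Comparison with (\ref{dimD}) yields $|T(ab)\cap T(ac)|\le\rho^3n+o(n)$. This set contains $T(abc)$, which has size $\rho^3n+o(n)$.

\section{Proof of Lemma~\ref{pair}}\label{apppair}

Project everything by $\Pi_{ab}$. All counts in this proof hold up to $o(n)$. For $r\in\{a,b\}$, put $L_j^r=\Pi_rK_j$ and $M_j^r=K_j\cap W_r$. By Lemma~\ref{tight},
\[
L_j^r\approx B_r(T_j(r)),\qquad M_j^r\approx B_r(T_j(ab)).
\]

In each slot of $T_j(a)\setminus T_{j'}(a)$, the form $\Pi_ay_{j'}(t)$ belongs to $L_j^a$ and is new to $L_{j'}^a$. It therefore enlarges $L_1^a\cap L_2^a$. The final dimension of this space is $x=|T_1(a)\cap T_2(a)|$, so $x\ge2(n/2-x)$. This proves the first assertion.

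For the second, define
\[
E_j=K_j\cap(M_{j'}^a+M_{j'}^b),\qquad e_j=\dim E_j-2\nu,\qquad\zeta_j^r=|T_{j'}(ab)\cap T_j(r)|-\nu .
\]
The space $M_1^r\cap M_2^r$ has dimension $\nu$. Its codimension is $e_j$ in $\Pi_rE_j$ and $\zeta_j^r$ in $M_{j'}^r\cap L_j^r$.

\subsection{Growth of $M_1^a\cap M_2^a$}

Suppose that adding $y_2(t)$ enlarges this space. Then $t\notin T_2(ab)$, and (G) gives $U_t\subseteq K_2+M_1^a$. In particular, $s_a(t)\in M_1^a+M_2^a$. By (C), all but $o(n)$ such slots lie in $T_1(ab)$.

For those slots, $s_b(t)$ belongs to both $M_1^b$ and $K_2+M_1^a$, so it belongs to $\Pi_bE_2$. Applying (C) with $Z=\Pi_bE_2$ and $Z'=M_1^b\cap M_2^b$ bounds their number by $e_2$. The same argument applies to $y_1(t)$. Hence
\begin{equation}\label{nue}
\nu\le e_1+e_2 .
\end{equation}

\subsection{Growth of $E_2$}

Let $Z^a=W_a\cap(K_2+M_1^b)$, and define $Z^b$ symmetrically. The relation $\alpha+\beta\in K_2$ induces an isomorphism
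\[
Z^a/M_2^a\cong(M_1^b\cap L_2^b)/(M_1^b\cap M_2^b),
\]
which takes the image of $\Pi_aE_2$ to the image of $\Pi_bE_2$. Since $\Pi_aE_2\subseteq M_1^a$, the codimension of $M_1^a+M_2^a$ in $M_1^a+Z^a$ is at most $\zeta_2^b-e_2$.

Call a slot outside $T_1(ab)\cup T_2(ab)$ \emph{special} if $s_r(t)\in M_1^r+Z^r$ for $r=a$ or $r=b$. By (C), there are at most $\zeta_2^a+\zeta_2^b-2e_2$ special slots.

By (G), adding $y_1(t)$ enlarges $M_1^a$ only if $t\in T_1(b)$, and enlarges $M_1^b$ only if $t\in T_1(a)$. Nothing changes in the slots of $T_1(ab)\cap T_2(ab)$. The remaining slots fall into four classes.
\begin{enumerate}
\item In the $n/4-\nu$ slots of $T_1(ab)\setminus T_2(ab)$, only $K_2$ changes. Each adds at most one dimension to $E_2$.
\item Each of the $\chi_1$ slots of $(T_1(a)\cap T_1(b))\setminus T_1(ab)$ adds at most three.
\item Each other slot of $T_2(ab)\setminus T_1(ab)$ adds at most one, and only if it lies in $T_1(a)\cup T_1(b)$. There are at most $\zeta_1^a+\zeta_1^b$ such slots.
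\item Each remaining slot adds at most two, and only if it is special. Indeed, if $y_2(t)$ enlarges $E_2$, then (G) gives $U_t\subseteq K_2+M_1^a+M_1^b$. If $y_1(t)$ enlarges $E_2$ by enlarging $M_1^a$, then (G) gives $U_t\subseteq K_1+Z^a$. Either inclusion implies $s_a(t)\in M_1^a+Z^a$. The case of $M_1^b$ is symmetric.
\end{enumerate}
Consequently,
\[
2\nu+e_2\le\frac n4-\nu+3\chi_1+\zeta_1^a+\zeta_1^b+2(\zeta_2^a+\zeta_2^b-2e_2).
\]
Add the corresponding inequality for $E_1$. The four numbers $\zeta_j^r$ sum to $Y-4\nu$, so
\[
18\nu+5(e_1+e_2)\le\frac n2+3Y+3(\chi_1+\chi_2).
\]
Together with (\ref{nue}), this proves the lemma.

\end{document}
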